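\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\rbb{\mathbb{R}}
\def\zbb{\mathbb{Z}}
\def\dcal{\mathcal{D}}
\def\ds{{\mathcal{D}_s}}
\def\ecal{\mathcal{E}}
\def\fcal{\mathcal{F}}
\def\qcal{\mathcal{Q}}
\def\scal{\mathcal{S}}
\def\czero{\mathcal{C}^0}

\title{Monoidal Quillen equivalences between the model categories of smooth spaces, cubical sets, and arc-generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara proved that his model category $\dcal$ of diffeological spaces is Quillen equivalent to those of simplicial sets and arc-generated spaces. His model structure is not compatible with products and function spaces. We obtain monoidal Quillen equivalences by passing to a reflective subcategory $\ds$ of $\dcal$ which has the same homotopy category and contains all Fr\"olicher spaces, diffeological groups, and arc-generated spaces. Both $\ds$ and the category of Fr\"olicher spaces are proper cartesian model categories in which all objects are fibrant and all manifolds are cofibrant. The passage to a subcategory is unavoidable: no model structure on $\dcal$ with the smooth weak equivalences is cartesian or simplicial. We also prove that all manifolds are cofibrant in Kihara's model structure, answering a question of Pavlov.
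\end{abstract}

\section{Introduction}
Write $\dcal$, $\scal$, and $\czero$ for the categories of diffeological spaces, simplicial sets, and arc-generated spaces. A {\sl smooth weak equivalence} is a smooth map which induces bijections on all smooth homotopy groups and on $\pi_0$. In \cite{origin}, Kihara made $\dcal$ into a model category with these weak equivalences, all of whose objects are fibrant. He then proved that
$$
|\ |_\dcal:\scal\rightleftarrows\dcal:S^\dcal\quad\text{and}\quad\tilde{\cdot}:\dcal\rightleftarrows\czero:R
$$
are pairs of Quillen equivalences (\cite[Theorem 1.1]{Q}, \cite[Theorem 1.5]{smh}).

A principal reason for working in $\dcal$ is that it has function spaces. One would therefore like the model structure to be {\sl cartesian} (i.e., monoidal for $\times$) and the Quillen equivalences to be {\sl monoidal} (i.e., to have strong monoidal left adjoints). However, Kihara's model category is not simplicial for its natural enrichment \cite[Remark 1.13]{smh}, and Clough showed that its analogues for sheaves are not cartesian \cite[Section 7.1]{Cl}. Pavlov \cite{P} constructed a proper cartesian model structure, with all manifolds cofibrant, on the larger category of smooth sets. Its objects need not be fibrant, nor be sets with a structure, and he proved that the same construction fails on $\dcal$, disproving a conjecture of Christensen and Wu \cite{CW}. A further model structure on $\dcal$ is due to Haraguchi and Shimakawa \cite{HS}.

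Our main result provides all of these properties at once. Let $\qcal$ be the category of cubical sets and $\fcal\subset\dcal$ that of Fr\"olicher spaces. In Section 2 we define, by a pasting condition, the category $\ds$ of {\sl seamless} diffeological spaces. It is reflective in $\dcal$ and closed under subspaces, limits, and function spaces. It contains $\fcal$, $R(\czero)$, all diffeological groups (such as the irrational tori), and all $C^\infty$-manifolds modelled on convenient vector spaces. Except in this last phrase, a {\sl manifold} is finite dimensional, Hausdorff, paracompact, and without boundary.

\begin{thm}\label{main}
Let $\ecal$ be $\ds$ or $\fcal$.
\begin{itemize}
\item[(1)] $\ecal$ has a proper, cofibrantly generated, cartesian model structure whose weak equivalences are the smooth weak equivalences. Every object is fibrant, and every manifold is cofibrant.
\item[(2)] The cubical realization and singular functors $|\ |_\ecal:\qcal\rightleftarrows\ecal:Q$ form a pair of monoidal Quillen equivalences.
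\item[(3)] $\tilde{\cdot}:\ds\rightleftarrows\czero:R$ and the reflection $\ds\rightleftarrows\fcal$ are pairs of monoidal Quillen equivalences. The inclusion $\ecal\hookrightarrow\dcal$ induces an equivalence of homotopy categories.
\end{itemize}
\end{thm}

The statement one would most like to have is Theorem \ref{main} for $\dcal$ itself, with some better choice of cofibrations. The negative results quoted above leave this possibility open, since they concern model structures defined by systems of standard simplices. We exclude it with no assumption on the cofibrations or the fibrant objects.

\begin{thm}\label{nogo}
Suppose that $\dcal$ is given any model structure whose weak equivalences are the smooth weak equivalences.
\begin{itemize}
\item[(1)] The pushout-product axiom for $\times$ fails.
\item[(2)] No simplicial enrichment makes $\dcal$ a simplicial model category.
\end{itemize}
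\end{thm}

The other properties in Theorem \ref{main}(1) do hold for the original model category.

\begin{thm}\label{kihara}
\begin{itemize}
\item[(1)] Kihara's model structure on $\dcal$ is proper.
\item[(2)] Every manifold is a retract of $|K|_\dcal$ for some simplicial set $K$, and hence is cofibrant in that model structure.
\end{itemize}
\end{thm}

Manifolds were known to have the smooth homotopy type of cofibrant objects \cite[Theorem 11.1]{smh}. They were not expected to be cofibrant \cite[Remark 3.14]{smh}, and Pavlov asked whether they are \cite[Section 1.4]{P}. We make no cofibrancy claim in infinite dimensions.

Section 2 introduces seamless spaces, and Section 3 studies cell attachments. Section 4 contains the proof of Theorem \ref{main}, apart from the cofibrancy of manifolds, which is established together with Theorem \ref{kihara} in Section 5. Section 6 proves Theorem \ref{nogo}.

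\section{Seamless spaces and Fr\"olicher spaces}
We first collect what we need about $\dcal$, and then establish the categorical properties of $\ds$ and $\fcal$.

The following facts can be found in \cite[Section 2]{origin} and \cite{CSW}. The category $\dcal$ is cartesian closed and has initial and final structures. Plots lift locally along quotient maps, and quotient maps are stable under pullback. The topology of $\widetilde X$ is final for the smooth curves, and $\tilde\cdot$ preserves finite products. The plots of $RY$ are the continuous parametrizations of $Y$.

Homotopies are parametrized by the subspace $I=[0,1]$ of $\rbb$, and a deformation onto a subspace is required to fix that subspace. The set $\pi^\dcal_n(X,x)$ consists of the homotopy classes of smooth maps $(I^n,\partial I^n)\to(X,x)$ (\cite[Section 3.1]{CW}). A map $f$ is a smooth weak equivalence if and only if $S^\dcal f$ is a weak equivalence (\cite[Theorem 1.4]{origin}). We call a square in $\dcal$ {\sl homotopy cocartesian} if $S^\dcal$ takes it to a homotopy pushout square.

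\begin{lem}\label{cover}
If $\{U,V\}$ is an open cover of a diffeological space $X$, then the square formed by $U\cap V$, $U$, $V$, and $X$ is homotopy cocartesian.
\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{sing}, $S^\dcal$ is naturally weakly equivalent to the singular functor $S_{\rm aff}$ defined by affine spaces. The latter makes sense for presheaves and takes sheafification maps to weak equivalences \cite[Proposition 4.1]{P}. Since $X$ is the sheafification of the union of the subpresheaves $U$ and $V$, the inclusion $S_{\rm aff}U\cup S_{\rm aff}V\to S_{\rm aff}X$ is a weak equivalence.
\end{proof}

We use the {\sl flattened unit interval} $J$ of Dugmore and Ntumba \cite[Definition 2.1]{DN}. This is the set $[0,1]$ with the initial diffeology for those smooth functions $I\to\rbb$ which are constant near $0$ and near $1$. Thus, the plots of $J$ are the continuous parametrizations $p$ which are $C^\infty$ on $p^{-1}(0,1)$. In particular, $id:I\to J$ is smooth. Related devices are the tame maps of \cite{HS} and the squishy intervals of \cite{Cl}.

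The underlying topology of $\rbb^m\times J^n$ is the Euclidean one. Indeed, all plots are continuous for the Euclidean topology, and the plot
\begin{equation}\label{sin}
\rbb^m\times\rbb^n\longrightarrow\rbb^m\times J^n,\qquad (z,s)\longmapsto(z,\sin^2s_1,\dots,\sin^2s_n)
\end{equation}
is an open surjection. Subsets of $\rbb^m\times J^n$ are given the sub-diffeology and the Euclidean topology. A {\sl subcomplex} of $J^n$ is a union of closed faces.

\begin{defn}
Let $A$ be a subcomplex of $J^n$ and $O$ an open subset of $\rbb^m\times A$. A map $f:O\to X$ is {\sl facewise smooth} if it is smooth on $O\cap(\rbb^m\times F)$ for each face $F\subset A$. A diffeological space $X$ is {\sl seamless} if all facewise smooth maps to $X$, for all $m,n,A,O$, are smooth. The full subcategory of seamless spaces is denoted by $\ds$.
\end{defn}

Since there are only finitely many faces, a facewise smooth map is always continuous as a map to $\widetilde X$. We identify $\fcal$ with the full subcategory of those $X\in\dcal$ whose diffeology is initial for the smooth functions $X\to\rbb$ (see \cite{BIKW}). It contains $I$, $J$, and all manifolds.

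\begin{prop}\label{examples}
\begin{itemize}
\item[(1)] Each of $\ds$ and $\fcal$ is closed under initial structures, and contains $\dcal(Z,X)$ for all $Z\in\dcal$ whenever it contains $X$.
\item[(2)] Diffeological groups, Fr\"olicher spaces, and the spaces $RY$ $(Y\in\czero)$ are seamless. So is every space with an open cover by seamless subspaces.
\end{itemize}
\end{prop}
\begin{proof}
(1) Closure under initial structures is clear. Suppose that $X$ is seamless and $O\to\dcal(Z,X)$ is facewise smooth. For each plot $U\to Z$, the associated map $U\times O\to X$ is facewise smooth, and hence smooth. Thus, $\dcal(Z,X)$ is seamless. If $X\in\fcal$, then the diffeology of $\dcal(Z,X)$ is initial for a family of maps to spaces $C^\infty(U)$. These belong to $\fcal$ by \cite[2.14 and 3.12]{KM}.

(2) For a group $G$, we imitate Moore's filling of horns in simplicial groups. Let $f:O\to G$ be facewise smooth and let $z_0\in O$. Choose a product of intervals $N$ which is an open neighborhood of $z_0$ in $\rbb^m\times J^n$, meets only those sets $\rbb^m\times F$ which contain $z_0$, and satisfies $N\cap(\rbb^m\times A)\subset O$. Then $N\cap O=r_1N\cup\dots\cup r_kN$, where each $r_i:N\to N$ replaces the coordinates defining a face of $A$ by their values at $z_0$. The $r_i$ are commuting smooth idempotents. Define smooth maps $g_i:N\to G$ by
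$$
g_0=1,\qquad g_i(z)=g_{i-1}(z)\,g_{i-1}(r_iz)^{-1}f(r_iz).
$$
By induction, $g_i=f$ on $r_1N\cup\dots\cup r_iN$. Hence, $f$ is smooth near $z_0$.

In particular, $\rbb$ is seamless, and so $\fcal\subset\ds$ by Part 1. The last two assertions follow from the continuity of facewise smooth maps.
\end{proof}

Manifolds modelled on convenient vector spaces are covered by open subspaces of diffeological groups, and are therefore seamless.

\begin{prop}\label{L}
Let $\ecal$ be $\ds$ or $\fcal$.
\begin{itemize}
\item[(1)] The inclusion $\ecal\hookrightarrow\dcal$ has a left adjoint $L$ which preserves underlying sets and finite products. The category $\ecal$ is complete, cocomplete, and cartesian closed.
\item[(2)] Let $u:Z\to\rbb$ be a smooth function, and let $U$ be the subspace $\{u>0\}$ of $Z$. Then $LU\to LZ$ is an embedding.
\end{itemize}
\end{prop}
\begin{proof}
(1) Give $LZ$ the initial structure for all smooth maps from $Z$ to objects of $\ecal$. By Proposition \ref{examples}(1), this defines a left adjoint. For $X\in\ecal$, we have
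$$
\dcal(LZ\times Z',X)=\dcal(LZ,\dcal(Z',X))=\dcal(Z,\dcal(Z',X))=\dcal(Z\times Z',X).
$$
Using this in both variables, we get $L(Z\times Z')=LZ\times LZ'$. Limits and function spaces in $\ecal$ are those of $\dcal$, and colimits are obtained by applying $L$.

(2) Note that $u$ is smooth on $LZ$. Let $p$ be a plot of $LZ$ with values in $U$; we must show that it is a plot of $LU$.

Suppose that $\ecal=\fcal$. Let $f:U\to\rbb$ be smooth and let $\epsilon>0$. Choose a smooth $\chi$ which is $0$ on $(-\infty,\epsilon/2]$ and $1$ on $[\epsilon,\infty)$. The extension of $\chi(u)f$ by zero is smooth on $Z$, and hence on $LZ$. So $fp$ is smooth on $\{up>\epsilon\}$ for every $\epsilon$, as required.

Suppose that $\ecal=\ds$, and put $X=LU$. Let $X^+$ be the set $X\sqcup\{\infty\}$, whose plots are the parametrizations $q$ such that $q^{-1}(X)$ is open and $q|_{q^{-1}(X)}$ is a plot of $X$. If $f:O\to X^+$ is facewise smooth, then $f^{-1}(X)$ is open and $f$ is smooth on it. Hence, $X^+$ is seamless. The smooth map $Z\to X^+$ collapsing $Z-U$ to $\infty$ is therefore smooth on $LZ$, and $p$ is a plot of $X$.
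\end{proof}

\section{Cell complexes}
In this section, we show that open boxes are deformation retracts of the cubes $J^n$, and that attaching a cell has the expected effect on homotopy types in spite of the reflection $L$. Smooth neighborhood deformation retracts in $\fcal$ were studied earlier in \cite{DN}.

Fix a smooth function $\lambda:\rbb\to[0,1]$ which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. For each $n$, fix a $C^\infty$ function $u:[0,1]^n\to[0,1]$ with compact support in $(0,1)^n$ such that $u^{-1}(1)=[1/3,2/3]^n$. The maps $\lambda:J\to I$ and $u:J^n\to I$ are smooth. The description of the plots of $J$ gives the following criterion.
\begin{itemize}
\item[$(\ast)$] A continuous map $F:J^n\times I\to J$ is smooth if, near each point $(x,t)$ with $0<F(x,t)<1$, it is a $C^\infty$ function of $t$ and of only those coordinates which lie in $(0,1)$ at $x$.
\end{itemize}

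\begin{lem}\label{retract}
\begin{itemize}
\item[(1)] $\partial J^n$ is a deformation retract of $\{u<1\}\subset J^n$.
\item[(2)] The open box $\sqcap=\partial J^n\times J\cup J^n\times\{0\}$ is a deformation retract of $J^{n+1}$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Put $\delta_i=x_i(1-x_i)$ and $e_i=\lambda(x_i)$. Define $H=(H_i)$ by $H_i(x,t)=x_i$ if $\delta_i=0$, and otherwise by
\begin{equation}\label{H}
H_i(x,t)=x_i+t\,(e_i-x_i)\prod_{j\ne i}\lambda(\delta_j/\delta_i).
\end{equation}
At a point where $\delta_i=0$, the value of $H_i$ is $0$ or $1$, and $H_i$ is continuous because $|H_i-x_i|\le|e_i-x_i|$. Near a point where $\delta_i>0$ and some $\delta_j=0$, we have $H_i=x_i$. Where all $\delta_j$ are positive, $H_i$ is $C^\infty$. Hence, $H$ is smooth by $(\ast)$, and it fixes $\partial J^n$.

Suppose that $u(x)<1$, and choose $i$ with $\delta_i$ minimal. Then $x_i\notin[1/3,2/3]$, $e_i$ is the endpoint nearer to $x_i$, and $H_i(x,t)=x_i+t(e_i-x_i)$. So $H(x,t)$ stays in $\{u<1\}$ and ends in $\partial J^n$.

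(2) The map
$$
k(y,s)=(1-\lambda(2s-1))\bigl((1-\lambda(2s))y+\lambda(2s)\lambda(y)\bigr)
$$
is a deformation of $J$ onto $\{0\}$. It is smooth by $(\ast)$: for $s<2/3$ its value lies in $(0,1)$ only if $y$ does, and for $s>1/3$ it equals $(1-\lambda(2s-1))\lambda(y)$. This settles the case $n=0$.

For $n\ge1$, the homotopy $K_t(x,y)=(x,k(y,tu(x)))$ starts at the identity and fixes $\sqcap$, and the image of $K_1$ lies in $\{u<1\}\times J\cup J^n\times\{0\}$. Next, put $x_{n+1}=\delta_{n+1}=y$ and $e_{n+1}=0$, and define $H'$ on $J^{n+1}\times I$ as in (\ref{H}), with $n+1$ coordinates. The proof of smoothness given above applies for $y<1$. For $y\ge3/4$, we have $H'_t(x,y)=(H_t(x),y)$, since $\delta_i\le1/4$ for $i\le n$. So $H'$ is smooth. It fixes $\sqcap$, which is the set where some $\delta_i$ vanishes. Considering a minimal $\delta_i$ again, we see that $H'_1$ maps $\{u<1\}\times J$ into $\sqcap$. Therefore, $H'_t\circ K_t$ is the required deformation.
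\end{proof}

Part 2 applies to all open boxes, because permutations and reflections of the coordinates are diffeomorphisms.

For the rest of this section, $\ecal$ is $\ds$, $\fcal$, or $\dcal$. In the first two cases, a {\sl cell} is a pair $(J^n,\partial J^n)$. In the last case, $L$ is the identity and a {\sl cell} is one of Kihara's pairs $(\Delta^n,\dot\Delta^n)$. Each cell $(B,A)$ has a smooth function $u:B\to I$ such that $u|_A=0$ and $A$ is a deformation retract of $\{u<1\}$. For $\Delta^n$, we take a bump function which equals $1$ only at the barycenter (see \cite[Lemma 2.10]{Q}).

\begin{lem}\label{onecell}
Let $(B,A)$ be a cell, $A\to X$ a map in $\ecal$, and $P$ the pushout of $B\leftarrow A\to X$ in $\ecal$. Extend $u$ to $P$ by $u|_X=0$. Then $X\to P$ is an embedding, $X$ is a deformation retract of the subspace $\{u<1\}$ of $P$, and the pushout square is homotopy cocartesian.
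\end{lem}
\begin{proof}
Set $B_0=\{u<1\}$ and $B_1=\{u>0\}$ in $B$, and let $U$ and $V$ be the corresponding open subspaces of $P$. We have $P=LZ$, where $Z$ is the pushout in $\dcal$. Since quotient maps are stable under pullback, the corresponding subspaces of $Z$ are $X\cup_AB_0$ and $B_1$. Proposition \ref{L}(2) now gives
$$
U=L(X\cup_AB_0),\qquad V=B_1,\qquad U\cap V=B_0\cap B_1.
$$
The deformation of $B_0$ onto $A$ induces one of $X\cup_AB_0$ onto $X$. As $L$ preserves products and fixes $I$ and $X$, it also induces one of $U$ onto $X$. In particular, $X\to U$ has a smooth retraction, so $X\to P$ is an embedding. In the diagram
$$
\begin{tikzcd}
B_0\cap B_1\arrow{r}\arrow{d}&B_0\arrow{r}\arrow{d}&U\arrow{d}\\
B_1\arrow{r}&B\arrow{r}&P,
\end{tikzcd}
$$
the left and outer squares are homotopy cocartesian by Lemma \ref{cover}. Hence, so is the right square. Finally, $A\to B_0$ and $X\to U$ are weak equivalences.
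\end{proof}

A {\sl relative cell complex} in $\ecal$ is the composite of a transfinite sequence $(X_\alpha)$ in $\ecal$, continuous at limit ordinals, in which each step attaches one cell.

\begin{lem}\label{sequence}
In such a sequence, all the maps $X_\alpha\to X_\beta$ are embeddings. If $\beta$ is a limit ordinal, then $X_\beta$ is the colimit of $(X_\alpha)_{\alpha<\beta}$ in $\dcal$, and every smooth map from $I^n$ or from a subcomplex of $J^n$ to $X_\beta$ factors through some $X_\alpha$ with $\alpha<\beta$. In particular, smooth homotopy groups commute with these colimits.
\end{lem}
\begin{proof}
We argue by induction on $\beta$. Successor steps are covered by Lemma \ref{onecell}. Let $\beta$ be a limit ordinal and $Z$ the colimit in $\dcal$. Each $X_\alpha$ is a subspace of $Z$, and each plot of $Z$ locally takes values in some $X_\alpha$. The factorization property for $Z$ follows from (\ref{sin}) and compactness. It remains to show that $Z\in\ecal$.

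Let $\ecal=\ds$. By (\ref{sin}), a facewise smooth map to $Z$ locally takes values in some $X_\alpha$. It is smooth because $X_\alpha$ is seamless.

Let $\ecal=\fcal$. A smooth function $g$ on $X_\alpha$ extends to $X_{\alpha+1}$ as $(1-\lambda(u))\cdot(g\circ r)$, where $r$ is the retraction of Lemma \ref{onecell}. By adding a bump function supported in the new open cell, we can prescribe the value of the extension at one point of that cell. Continuing transfinitely, we extend $g$ to $Z$.

Now let $p$ be a parametrization of $Z$ such that $gp$ is smooth for every smooth $g:Z\to\rbb$. Suppose that no neighborhood of a point $v$ is mapped into a single $X_\alpha$. Then there are $v_k\to v$ such that the points $p(v_k)$ lie in distinct open cells. We can construct $g$ with $g(p(v_k))=k$, contradicting the continuity of $gp$. So $p$ locally takes values in some $X_\alpha$. Since $X_\alpha\in\fcal$ and its smooth functions extend to $Z$, $p$ is a plot.
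\end{proof}

\begin{prop}\label{proper}
In $\ecal$, the pushout of a smooth weak equivalence along a relative cell complex is a smooth weak equivalence.
\end{prop}
\begin{proof}
Use transfinite induction, with Lemma \ref{onecell} at successor ordinals and Lemma \ref{sequence} at limit ordinals.
\end{proof}

\section{Monoidal Quillen equivalences between $\qcal$, $\ds$, $\fcal$, and $\czero$}
Throughout this section, $\ecal$ is $\ds$ or $\fcal$.

Our cubical sets have faces and degeneracies only. We use the following theorem of Cisinski \cite[Section 8.4]{Ci}; see also \cite{Ja}. The category $\qcal$ is a monoidal model category for the product determined by $\square^m\otimes\square^n=\square^{m+n}$. Its cofibrations are the monomorphisms. The boundary inclusions and the open box inclusions generate the cofibrations and the trivial cofibrations, respectively. Triangulation $\qcal\to\scal$ is a left Quillen equivalence. Consequently, so is the topological realization $|\ |:\qcal\to\czero$.

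The assignment $\square^n\mapsto J^n$ determines an adjoint pair
$$
|\ |_\ecal:\qcal\rightleftarrows\ecal:Q,\qquad (QX)_n=\dcal(J^n,X).
$$
Since $J^m\times J^n=J^{m+n}$ and products in $\ecal$ preserve colimits in each variable, $|\ |_\ecal$ is strong monoidal. The underlying set of $|K|_\ecal$ is that of $|K|$.

\subsection{Proof of Part 1 of Theorem \ref{main}}

\begin{lem}\label{Q}
\begin{itemize}
\item[(1)] If $K\subset\square^n$, then $|K|_\ecal$ is the corresponding subcomplex of $J^n$, with its sub-diffeology.
\item[(2)] $QX$ is fibrant for every $X\in\ecal$.
\item[(3)] A map $f$ in $\ecal$ is a smooth weak equivalence if and only if $Qf$ is a weak equivalence.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $A$ be that subcomplex; it is an object of $\ecal$. For $X\in\ecal$, the smooth maps $|K|_\ecal\to X$ are the facewise smooth maps $A\to X$. Since $X$ is seamless, these are the smooth maps $A\to X$.

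(2) Combine Part 1 with Lemma \ref{retract}(2).

(3) Since $QX$ is fibrant and $|\ |$ is a left Quillen equivalence, $\pi_n(|QX|,x)$ is the set of pointed homotopy classes of maps $\square^n/\partial\square^n\to QX$. Equivalently, it is the set of smooth maps $(J^n,\partial J^n)\to(X,x)$ modulo relative homotopies parametrized by $J$. By means of the smooth maps $id:I\to J$ and $\lambda:J\to I$, we may parametrize the homotopies by $I$ instead. Moreover, these two maps are inverse homotopy equivalences relative to the endpoints, because $(1-t)y+t\lambda(y)$ is smooth both as a map $I\times I\to I$ and as a map $J\times I\to J$. So $(I^n,\partial I^n)\simeq(J^n,\partial J^n)$, and we obtain natural bijections $\pi_n(|QX|,x)\cong\pi^\dcal_n(X,x)$.
\end{proof}

Let $\mathcal I$ and $\mathcal J$ be the images under $|\ |_\ecal$ of the sets of boundary inclusions and open box inclusions. Their members are relative cell complexes, and their domains are small with respect to relative cell complexes by Lemma \ref{sequence}. A pushout of a member of $\mathcal J$ is the inclusion of a deformation retract, by Lemma \ref{retract}(2) and the cartesian closedness of $\ecal$. By Lemma \ref{sequence}, a transfinite composite of such pushouts is a smooth weak equivalence.

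Kan's transfer theorem \cite[Theorem 11.3.2]{Hi} therefore gives a model structure on $\ecal$, generated by $\mathcal I$ and $\mathcal J$, whose fibrations and weak equivalences are detected by $Q$. By Lemma \ref{Q}, the weak equivalences are the smooth ones and all objects are fibrant. The latter implies right properness. Left properness follows from Proposition \ref{proper}, since a cofibration with domain $X$ is a retract under $X$ of a relative cell complex.

The terminal object $J^0$ is cofibrant. As $|\ |_\ecal$ is strong monoidal and preserves colimits, the pushout-product of a member of $\mathcal I$ with a member of $\mathcal I$ (resp. $\mathcal J$) is the realization of a cofibration (resp. trivial cofibration) of $\qcal$. Hence, the model structure is cartesian by \cite[Corollary 4.2.5]{Ho}. The cofibrancy of manifolds is Proposition \ref{cubical} below. \qed

\subsection{Proof of Parts 2 and 3 of Theorem \ref{main}}

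\begin{lem}\label{compare}
For every cubical set $K$, the maps $id:|K|_\ds\to R|K|$ and $id:|K|_\ds\to|K|_\fcal$ are smooth weak equivalences.
\end{lem}
\begin{proof}
Both maps are smooth because their targets are seamless. Suppose that $K$ is obtained by attaching $\square^n$ to $K'$. Each of the functors $|\ |_\ds$, $|\ |_\fcal$, and $R|\ |$ takes the attaching square to a homotopy cocartesian square. For the first two, this is Lemma \ref{onecell}. For the third it is classical, since $S^\dcal R$ is the topological singular functor. All three take $\square^n$ to a contractible space. Thus, the assertion for $K'$ and $\partial\square^n$ implies the assertion for $K$.

Induction on the dimension and the number of cells now proves the lemma for finite $K$, and in particular for all $\partial\square^n$. The general case follows by transfinite induction, using Lemma \ref{sequence} and its topological counterpart.
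\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The composite $K\to Q|K|_\ds\to QR|K|$ is the unit for topological realization, and hence a weak equivalence. By Lemmas \ref{compare} and \ref{Q}(3), the units $K\to Q|K|_\ds$ and $K\to Q|K|_\fcal$ are weak equivalences. Since $Q$ detects weak equivalences and all objects of $\ecal$ are fibrant, the result follows from \cite[Corollary 1.3.16]{Ho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Proposition \ref{examples}(2), $\tilde\cdot:\ds\to\czero$ is left adjoint to $R$, and the reflection $\ds\to\fcal$ is left adjoint to the inclusion. Both left adjoints preserve finite products. Their composites with $|\ |_\ds$ are $|\ |$ and $|\ |_\fcal$. So they take $\mathcal I$ to cofibrations and $\mathcal J$ to trivial cofibrations, and they are Quillen equivalences by the two-out-of-three property \cite[Corollary 1.3.15]{Ho}.

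The composite ${\rm Ho}\,\czero\xrightarrow{R}{\rm Ho}\,\ds\to{\rm Ho}\,\dcal$ is an equivalence by \cite[Theorem 1.1]{Q}. Hence, so are ${\rm Ho}\,\ds\to{\rm Ho}\,\dcal$ and ${\rm Ho}\,\fcal\to{\rm Ho}\,\dcal$.
\end{proof}

\section{Cofibrancy of manifolds}
In this section, we exhibit manifolds as retracts of cell complexes. Mapping a space into a nerve by a partition of unity is a classical device \cite{Se}; for cofibrancy results with respect to affine simplices, see \cite{CW,P}. The additional difficulty with Kihara's simplices is that their diffeology is finer than the sub-diffeology, so that the partition of unity must be specially chosen.

Each component of a manifold is a retract of a tubular neighborhood in a Euclidean space. So it suffices to treat a nonempty open set $N\subset\rbb^n$ with $n\ge1$. Using a compact exhaustion of $N$, choose a locally finite family of cubes $C_i=\kappa_i([0,1]^n)\subset N$, where the $\kappa_i$ are affine automorphisms of $\rbb^n$, such that
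$$
N=\bigcup_i\kappa_i\bigl((1/3,2/3)^n\bigr),\qquad{\rm diam}\,C_i<{\rm dist}(C_i,\rbb^n-N).
$$
The family is necessarily infinite. Call a nonempty set $F$ of indices {\sl admissible} if the cubes $C_i$ $(i\in F)$ have a common point. Then $F$ is finite, and these cubes lie in a ball in $N$ centered at that point. Hence, the convex hull of their union lies in $N$.

\begin{prop}\label{cubical}
For $\ecal=\ds,\fcal$, every manifold is a retract of $|K|_\ecal$ for some cubical set $K$.
\end{prop}
\begin{proof}
Order the indices. For admissible $F$, consider the subcomplex of $\prod_{i\in F}(J^n\times J)$ consisting of the points $(y_i,t_i)_{i\in F}$ with some $t_i=1$. Let $K$ be the cubical set which is the union of these subcomplexes, where points are extended by zero when $F$ is enlarged.

Choose a smooth $\theta:I\to I$ which is $0$ near $0$, $1$ near $1$, and the identity on $[1/4,3/4]$, and apply it to vectors coordinatewise. The formula
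$$
r\bigl((y_i,t_i)_i\bigr)=\sum_i\theta(t_i)\,\kappa_i(\theta(y_i))\Big/\sum_i\theta(t_i)
$$
is smooth on every face and takes values in $N$. Since $N\in\ecal$, it defines a smooth map $r:|K|_\ecal\to N$.

Choose smooth functions $\tau_i,\chi_i:N\to[0,1]$ as follows: $\tau_i$ is $1$ on $\kappa_i([1/3,2/3]^n)$ and is supported in $\kappa_i([1/4,3/4]^n)$, while $\chi_i$ is $1$ on the latter cube and is supported in $C_i$. Put $s(x)=(\chi_i(x)\kappa_i^{-1}(x),\tau_i(x))_i$. Near a point $x_0$, only the indices with $x_0\in C_i$ contribute, and some $\tau_i$ is identically $1$. So $s$ is locally a plot of a face of $|K|_\ecal$. Finally, $rs=1_N$, because $\kappa_i\theta(\chi_i(x)\kappa_i^{-1}(x))=x$ whenever $\tau_i(x)\neq0$.
\end{proof}

Kihara's simplex $\Delta^p$ has the sub-diffeology of $\rbb^{p+1}$ for $p\le1$. For $p\ge2$, it has the final diffeology for the maps
$$
\varphi_i:\Delta^{p-1}\times[0,1)\to\Delta^p,\qquad\varphi_i(y,t)=(1-t)(i)+t\,d^i(y),
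$$
where $(i)$ is the $i$th vertex and $d^i$ is the inclusion of the opposite face. Affine maps between these simplices, and from them to Euclidean spaces, are smooth (\cite[Proposition 2.4 and Lemma 2.10]{Q}).

\begin{lem}\label{plot}
Let $x=(x_0,\dots,x_p)$ be a parametrization of $\Delta^p$ with smooth coordinates. Suppose that, after a permutation of the coordinates, $x_j=a_jx_{j-1}$ for $1\le j\le p$, where the $a_j$ are smooth and nonnegative. Then $x$ is a plot of $\Delta^p$.
\end{lem}
\begin{proof}
This is clear for $p\le1$. In general, we may assume that the permutation is trivial. Then $x_0>0$, since the coordinates sum to $1$. Divide $(1,a_2,a_2a_3,\dots,a_2\cdots a_p)$ by the sum of its entries. The result $y$ is a plot of $\Delta^{p-1}$ by induction, and $x=\varphi_0(y,1-x_0)$.
\end{proof}

\begin{lem}\label{partition}
There is a smooth partition of unity $\{\rho_i\}$ on $N$ with ${\rm supp}\,\rho_i\subset\mathring C_i$ which has the following property. Near each point, there are smooth functions $g_1,\dots,g_r\ge0$ such that every $\rho_i$ is the product of a positive smooth function with one of
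$$
1,\quad g_1,\quad g_1g_2,\quad\dots,\quad g_1\cdots g_r.
$$
\end{lem}
\begin{proof}
Start with any smooth partition of unity $\{\tau_i\}$ with ${\rm supp}\,\tau_i\subset\mathring C_i$. Put $\epsilon_k=2^{-k}/k$. For a nonempty finite set $S$ of indices, define
$$
Z_S=\{\tau_i\ge\tau_j+\epsilon_{|S|}\ \text{for all}\ i\in S,\ j\notin S\},\qquad O_S=\{\tau_i>0\ \text{for all}\ i\in S\}.
$$
The closed set $Z_S$ lies in the open set $O_S$, and the family $\{O_S\}$ is locally finite. Choose a smooth $g_S:N\to[0,1]$ which vanishes exactly on $Z_S$ and equals $1$ outside $O_S$. Then $\rho'_i=\prod_{S\not\ni i}g_S$ is smooth.

Fix $x\in N$, and list the values $\tau_i(x)$ as $a_1\ge a_2\ge\cdots$. Since
$$
\sum_k k(a_k-a_{k+1})=1=\sum_k k\epsilon_k,
$$
some $a_k-a_{k+1}$ is at least $\epsilon_k$. So $x$ belongs to some $Z_S$. If $x\in Z_S\cap Z_{S'}$, then one of $S$ and $S'$ contains the other, for $i\in S-S'$ and $j\in S'-S$ would give $\tau_i(x)>\tau_j(x)>\tau_i(x)$. Thus, the sets $S$ with $g_S(x)=0$ form a chain $S_1\subset\dots\subset S_r$ with $r\ge1$.

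All the other $g_S$ are positive near $x$. So near $x$, $\rho'_i$ is a positive smooth multiple of $g_{S_1}\cdots g_{S_l}$, where $l$ is the number of members of the chain which do not contain $i$. In particular, $\rho'_i(x)>0$ exactly when $i\in S_1$, and then $\tau_i(x)>0$. The functions $\rho_i=\rho'_i/\sum_j\rho'_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kihara}]
(1) All objects are fibrant, and the cofibrations are generated by the inclusions $\dot\Delta^p\hookrightarrow\Delta^p$ (\cite[Theorem 2.8]{Q}). So the result follows from Proposition \ref{proper}.

(2) Let $K$ be the following simplicial complex. Its vertices are the pairs $(i,v)$ with $v$ a vertex of $C_i$. Its simplices are the sets of pairs whose indices $i$ form an admissible set. Order the vertices so that $K$ becomes a simplicial set. The assignment $(i,v)\mapsto v$ extends affinely over each simplex to a smooth map $r:|K|_\dcal\to N$.

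Multilinear interpolation gives positive smooth functions $b_{i,v}$ on $\mathring C_i$ with $\sum_vb_{i,v}(x)=1$ and $\sum_vb_{i,v}(x)v=x$. Let $s(x)\in|K|_\dcal$ be the point with barycentric coordinates $\rho_i(x)b_{i,v}(x)$. Then $rs=1_N$.

Near a point $x_0$, the map $s$ takes values in the simplex spanned by the $(i,v)$ with $x_0\in{\rm supp}\,\rho_i$. By Lemma \ref{partition}, each of its coordinates in this simplex is a positive smooth multiple of some $g_1\cdots g_l$. When we order the coordinates by $l$, Lemma \ref{plot} applies. Hence, $s$ is smooth.
\end{proof}

\section{Nonexistence of cartesian and simplicial model structures on $\dcal$}
Assume that $\dcal$ is given a model structure as in Theorem \ref{nogo}. The point $\ast$ is cofibrant, being a retract of any nonempty cofibrant object. Both parts of the proof use the following lemma.

\begin{lem}\label{interpolate}
Let $x_k\to x$ in $\rbb^n$, where the $x_k$ are distinct and different from $x$, and let $t_j\to0$ in $\rbb$. For each set $E$ of indices, there is a smooth $\phi_E:\rbb^n\to\rbb$ such that $\phi_E(x_k)\in\{t_1,t_2,\dots\}$ for $k\in E$ and $\phi_E(x_k)=0$ for $k\notin E$. We can arrange that $\phi_E\phi_{E'}=0$ for disjoint $E$ and $E'$.
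\end{lem}
\begin{proof}
Take smooth functions $\beta_k$ with disjoint compact supports and $\beta_k(x_k)=1$. Choose $j(k)$ with $|t_{j(k)}|\,\|\beta_k\|_{C^k}\le2^{-k}$, and put $\phi_E=\sum_{k\in E}t_{j(k)}\beta_k$.
\end{proof}

\subsection{Proof of Part 1 of Theorem \ref{nogo}}
We detect essential loops as follows.

\begin{lem}\label{winding}
Let $q:Y\to X$ be a quotient map and $m:Y\to\zbb$ a set-theoretic map. Suppose that $mp-mp'$ is locally constant for all plots $p,p'$ of $Y$ with $qp=qp'$. Let $\ell:S^1\to X$ be a smooth loop with smooth lifts $p_i$ $(i\in\zbb/r)$ over consecutive overlapping arcs, and let $z_i$ lie in the overlap of the $i$th arc with the next. If
$$
w(\ell)=\sum_i\bigl(mp_i(z_i)-mp_{i+1}(z_i)\bigr)
$$
is nonzero, then $\ell$ is not smoothly homotopic to a constant loop.
\end{lem}
\begin{proof}
A smooth map from a manifold $M$ to $X$ has local lifts $p_\alpha$, and $(mp_\alpha-mp_\beta)$ is a \v Cech cocycle. Its class in $H^1(M;\zbb)$ is independent of the lifts and natural in $M$. Hence, the class is homotopy invariant and vanishes for constant maps. For $\ell$, it is $\pm w(\ell)\in H^1(S^1;\zbb)=\zbb$.
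\end{proof}

Suppose that the pushout-product axiom holds. Since $\ast$ is cofibrant, trivial fibrations are surjective. Factor $\{0\}\hookrightarrow\rbb$ as a cofibration $\{o\}\to T$ followed by a trivial fibration $h:T\to\rbb$. Then $T$ is cofibrant and weakly contractible, and $\{o\}\to T$ is a trivial cofibration. The function $h$ is nonconstant along some smooth curve. By the inverse function theorem, after composing $h$ with an affine map, we obtain a plot $d:(-2,2)\to T$ with $hd(t)=t$.

By the pushout-product axiom,
$$
A=(T\vee T)\times T\longrightarrow B=T\times T\times T
$$
is a trivial cofibration. Here, $T\vee T$ has the diffeology of a pushout. Thus, for a plot of $A$, locally either the first or the second coordinate is identically $o$. We also write $h$ for the function $h$ of the third coordinate. We shall find a pushout of $A\to B$ which is not a weak equivalence, which is a contradiction. The first case below is in the spirit of Pavlov's counterexample for affine horns \cite{P}.

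\medskip\noindent{\sl Case 1: $\{o\}$ is not open in $\widetilde T$.}
There are a plot $c:\rbb\to T$ and a sequence $t_j\to0$ with $c(0)=o$ and $c(t_j)\ne o$. Apply Lemma \ref{interpolate} to $x_k=1/k$, and set
$$
\gamma(t)=\bigl(c\phi_{\rm odd}(t),\,c\phi_{\rm even}(t),\,d(t)\bigr)\qquad(-2<t<2).
$$
This is an injective plot of $B$ with values in the subset $A$. Let $X$ be the set $A$ with the quotient diffeology for $(id,\gamma):Y=A\sqcup(-2,2)\to X$. Since $A\to X$ is bijective and $X\to B$ is smooth, the pushout of $A\to B$ along $A\to X$ is $X\to B$. As $B$ is weakly contractible, it suffices to find an essential loop in $X$.

Let $m:Y\to\zbb$ be $1$ on $(0,2)$ and $0$ elsewhere. To verify the hypothesis of Lemma \ref{winding}, we need only show that $\{\beta>0\}$ is closed whenever $\beta$ is a plot of $(-2,2)$ such that $\gamma\beta$ is a plot of $A$. Otherwise, some point $z$ with $\beta(z)=0$ lies in the closure of $\{\beta>0\}$. The image under $\beta$ of any ball about $z$ then contains an interval $[0,\epsilon)$, and hence contains points $1/k$ with $k$ odd and with $k$ even. So neither of the first two coordinates of $\gamma\beta$ is identically $o$ near $z$, which is impossible.

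Let $\ell$ follow $\gamma$ from $-1$ to $1$ and return along a smooth path in $A$, pausing at the two junctions. Then $w(\ell)=1$, so $\ell$ is essential.

\medskip\noindent{\sl Case 2: $\{o\}$ is open in $\widetilde T$.}
Take a smooth curve from $o$ to another point. There is a first time at which it differs from $o$. By reparametrizing, we get a plot $c:\rbb\to T$ with $c(t)=o$ for $t<0$ and $c(0)=v\ne o$. Every closed set $Z\subset\rbb^2$ is the zero set of a smooth function $\zeta\ge0$, and then the plot $e_Z=c\circ(-\zeta)$ equals $v$ on $Z$ and $o$ elsewhere.

Let $X$ and $P$ be the quotients of $A$ and $B$ by the identifications
$$
(v,o,d(x))\sim(o,v,d(-x))\qquad(0<x<2).
$$
Then $X\to P$ is a pushout of $A\to B$. Let $m:A\to\zbb$ be $1$ at the points $(o,v,d(-x))$ with $0<x<2$, and $0$ elsewhere.

Let $p,p'$ be plots of $A$ which agree in $X$, and put $E=\{p\ne p'\}$. On $E$, we have $hp=-hp'\ne0$. So $E=\{hp\ne hp'\}$ is open, and $mp-mp'=-{\rm sgn}(hp)$ is locally constant on $E$. If $z\notin E$, then for $i=1$ or $2$, the $i$th coordinates of $p(z)$ and $p'(z)$ are both $o$. Since $\{o\}$ is open, this remains true near $z$. It is true at no point of $E$, so $E$ is also closed. Thus, the hypothesis of Lemma \ref{winding} holds for $A\to X$.

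In the $(\theta,s)$-plane, put $Z_1=\{s\le0\}\cup\{\theta\le1/3\}$ and $Z_2=\{s\le0\}\cup\{\theta\ge2/3\}$. Choose a smooth $\xi:\rbb\to[0,1]$ with zero set $(-\infty,0]$, and consider the plot of $B$ given by
$$
G(\theta,s)=\Bigl(e_{Z_1}(\theta,s),\ e_{Z_2}(\theta,s),\ d\bigl(\xi(s)(1-2\lambda(\theta))\bigr)\Bigr).
$$
For $s\le0$, it is constant. For $s>0$, it equals $(v,o,d(\xi(s)))$ when $\theta\le1/3$ and $(o,v,d(-\xi(s)))$ when $\theta\ge2/3$. Hence, identifying $\theta=0$ with $\theta=1$, we obtain a smooth map $S^1\times\rbb\to P$ which is constant at $s=0$.

The path $G(\cdot,1)$ is a plot of $A$, since its second coordinate is $o$ for $\theta<2/3$ and its first coordinate is $o$ for $\theta>1/3$. It defines a loop $\ell$ in $X$ with $w(\ell)=1$. This loop is essential in $X$ and null-homotopic in $P$. So $X\to P$ is not a weak equivalence. \qed

\subsection{Proof of Part 2 of Theorem \ref{nogo}}
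Suppose that $\dcal$ is a simplicial model category (\cite[Definition 9.1.6]{Hi}). Its tensor $\otimes:\dcal\times\scal\to\dcal$ preserves colimits in each variable. Put
$$
T=\ast\otimes\Delta[1],\qquad W=T\otimes\Delta[1]\cong\ast\otimes(\Delta[1]\times\Delta[1]).
$$

\noindent{\sl Step 1: The structure of $W$.}
For any $X$, the natural map $X\otimes\Delta[1]\to X\times T$ is bijective. Indeed, $\coprod_{x\in X}\ast\to X$ is an epimorphism, so $\coprod_{x\in X}T\to X\otimes\Delta[1]$ is an epimorphism, and hence surjective. Its composite with the map to $X\times T$ is bijective.

In particular, we can identify the set $W$ with $T\times T$, the two projections being induced by those of $\Delta[1]\times\Delta[1]$. The diagonal $T\to W$ and the interchange $W\to W$ come from simplicial maps, and so are smooth. The simplicial map $\min$ induces a smooth symmetric map $\mu:W\to T$. Now $W$ is a quotient of two copies of $\ast\otimes\Delta[2]$, on which $\mu$ agrees with the first and the second projection, respectively. Therefore:
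\begin{itemize}
\item[$(\ast\ast)$] For each plot $(a,b)$ of $W$, locally either $\mu(a,b)=a$ identically or $\mu(a,b)=b$ identically.
\end{itemize}

Further, $T$ is a quotient of a coproduct of Euclidean spaces, and $-\otimes\Delta[1]$ preserves coproducts and quotient maps (which are the regular epimorphisms). So a plot $(a,b)$ of $W$ lifts locally to a plot $(g,b)$ of some $\rbb^n\otimes\Delta[1]$, where $g$ is smooth and $a$ factors through $g$. By functoriality, $(fg,b)$ is then a plot of $W$ for {\sl every} smooth $f:\rbb^n\to T$.

\medskip\noindent{\sl Step 2: $T$ is discrete.}
Otherwise, there are a plot $p:\rbb\to T$ and a sequence $t_k\to0$ with $p(t_k)\ne y=p(0)$. Passing to a subsequence, we may assume that either $\mu(y,p(t_k))=y$ for all $k$, or $\mu(y,p(t_k))=p(t_k)$ for all $k$. Put $\Sigma=\{p(t_k)\}_k$.

Lift the plot $(p,p)$ near $0$ to $(g,p)$. Then $g(t_k)\to g(0)$ and $g(t_k)\ne g(0)$, so we may assume that the $g(t_k)$ are distinct. By Lemma \ref{interpolate}, there is a map $b=p\phi_{\rm odd}g$ such that $b(t_k)\in\Sigma$ for odd $k$ and $b(t_k)=y$ for even $k$. By Step 1, $(b,p)$ and $(p,b)$ are plots of $W$ near $0$.

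Lift $(p,b)$ near $0$ to $(g',b)$. As before, the $g'(t_k)$ are distinct along a set of indices containing infinitely many of each parity. Lemma \ref{interpolate} gives a map $a=p\phi'g'$ such that, for these indices, $a(t_k)=y$ for odd $k$ and $a(t_k)\in\Sigma$ for even $k$. Then $(a,b)$ is a plot of $W$ which takes values in both $\{y\}\times\Sigma$ and $\Sigma\times\{y\}$ on every neighborhood of $0$. By the choice of $\Sigma$ and the symmetry of $\mu$, we have $\mu(a,b)\ne a$ at the values of one kind and $\mu(a,b)\neq b$ at those of the other. This contradicts $(\ast\ast)$.

\medskip\noindent{\sl Step 3: Conclusion.}
Since $\ast$ is cofibrant, $T$ is a cylinder object for $\ast$. It is weakly contractible and discrete, and hence a point. Therefore, distinct points of a fibrant object $X$ are distinct as morphisms $\ast\to X$ in the homotopy category. On the other hand, all values of a plot $\rbb\to X$ define the same morphism, because $\rbb\to\ast$ is a weak equivalence. So every fibrant object is discrete. This is false for a fibrant replacement of $S^1$. \qed

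\begin{rem}
The cubical sets in Theorem \ref{main}(2) cannot be replaced by simplicial sets. A strong monoidal left Quillen functor $\scal\to\ecal$ would make $\ecal$ a simplicial model category. As in Step 1, we would get a symmetric map $\mu:T\times T\to T$, smooth in each variable, with $\mu(x,y)\in\{x,y\}$. Since $\rbb\to\ast$ is a trivial fibration in $\ecal$, some smooth $h:T\to\rbb$ separates the two ends of $T$. So there is a plot $p$, defined on an open interval, with $hp(t)=t$. For each $s$, the smooth function $t\mapsto h\mu(p(s),p(t))\in\{s,t\}$ is either identically $s$ or identically $t$. Two values of $s$ of the same type contradict the symmetry of $\mu$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BIKW} A. Batubenge, P. Iglesias-Zemmour, Y. Karshon, and J. Watts, {\it Diffeological, Fr\"olicher, and differential spaces}, arXiv:1712.04576.
\bibitem{CSW} J. D. Christensen, G. Sinnamon, and E. Wu, {\it The $D$-topology for diffeological spaces}, Pacific J. Math. 272 (2014), 87--110.
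\bibitem{CW} J. D. Christensen and E. Wu, {\it The homotopy theory of diffeological spaces}, New York J. Math. 20 (2014), 1269--1303.
\bibitem{Ci} D.-C. Cisinski, {\it Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).
\bibitem{Cl} A. Clough, {\it The homotopy theory of differentiable sheaves}, arXiv:2309.01757.
\bibitem{DN} B. Dugmore and P. P. Ntumba, {\it Cofibrations in the category of Fr\"olicher spaces: Part I}, Homology Homotopy Appl. 9 (2007), no. 2, 413--444; arXiv:0704.0342.
\bibitem{HS} T. Haraguchi and K. Shimakawa, {\it The Quillen model structure on the category of diffeological spaces}, Math. J. Okayama Univ. 67 (2025), 29--51.
\bibitem{Hi} P. S. Hirschhorn, {\it Model Categories and Their Localizations}, Amer. Math. Soc., 2003.
\bibitem{Ho} M. Hovey, {\it Model Categories}, Amer. Math. Soc., 1999.
\bibitem{Ja} J. F. Jardine, {\it Categorical homotopy theory}, Homology Homotopy Appl. 8 (2006), no. 1, 71--144.
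\bibitem{origin} H. Kihara, {\it Model category of diffeological spaces}, J. Homotopy Relat. Struct. 14 (2019), 51--90.
\bibitem{Q} H. Kihara, {\it Quillen equivalences between the model categories of smooth spaces, simplicial sets, and arc-gengerated spaces}, arXiv:1702.04070.
\bibitem{smh} H. Kihara, {\it Smooth homotopy of infinite-dimensional $C^\infty$-manifolds}, Mem. Amer. Math. Soc., no. 1436 (2023); arXiv:2002.03618.
\bibitem{sing} H. Kihara, {\it Smooth singular complexes and diffeological principal bundles}, arXiv:2202.00131.
\bibitem{KM} A. Kriegl and P. W. Michor, {\it The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.
\bibitem{P} D. Pavlov, {\it Projective model structures on diffeological spaces and smooth sets and the smooth Oka principle}, arXiv:2210.12845.
\bibitem{Se} G. Segal, {\it Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968), 105--112.
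\end{thebibliography}

\end{document}
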